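\documentclass[11pt,fleqn]{article}
\usepackage{amssymb,latexsym,amsmath,amsfonts}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Remark}[theorem]{Remark}
\newenvironment{remark}{\begin{Remark}\rm}{\end{Remark}}

\newenvironment{proof}%
{\rm \trivlist \item[\hskip \labelsep{\bf Proof. }]}%
{\hspace*{\fill}$\Box$\endtrivlist}
\newenvironment{varproof}%
{\rm \trivlist \item[\hskip \labelsep{\bf Proof}]}%
{\hspace*{\fill}$\Box$\endtrivlist}

\begin{document}

\begin{center} \Large\bf
A short proof of the Christoffel-Darboux formula for multiple
orthogonal polynomials
\end{center}

\begin{center}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Daems and Kuijlaars found a Christoffel-Darboux formula for multiple
orthogonal polynomials with respect to any number of weights. We prove
it by showing that its two sides, as polynomials in $x$, have the same
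leading coefficient and the same moments against the weights. The
moments are obtained by expanding the function $(x-y)x^i w_k(x)$ in a
biorthogonal basis and putting $x=y$. The proof needs only the
definitions, and uses no recurrence relation, Riemann-Hilbert problem,
matrix factorization or induction.
\end{abstract}

\section{Introduction}

A multiple orthogonal polynomial has its orthogonality conditions
distributed over several weights. These polynomials come from
Hermite-Pad\'e approximation, see \cite[Chapter 23]{Ism}, and they also
describe the eigenvalue correlations of random matrices with an external
source. For that application Bleher and Kuijlaars \cite{BK} proved a
Christoffel-Darboux formula for two weights, and Daems and Kuijlaars
\cite{DK1} extended it to any number of weights. The purpose of this note
is to obtain the general formula directly from the orthogonality
conditions.

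We follow the notation of \cite{DK1}. Fix $m \geq 1$ weights
$w_1, \ldots, w_m$ on $\mathbb R$ with finite moments. For a multi-index
$\vec{n} = (n_1, \ldots, n_m)$ of non-negative integers, put
$|\vec{n}| = n_1 + \cdots + n_m$ and consider the space of functions
\[
W_{\vec{n}} = \mathrm{span} \{ x^i w_k(x) \, : \,
    0 \leq i \leq n_k-1, \ 1 \leq k \leq m \}.
\]
The type II polynomial $P_{\vec{n}}$ is the monic polynomial of degree
$|\vec{n}|$ with
\begin{align} \label{typeII}
\int P_{\vec{n}}(x) f(x) \, dx = 0
    \qquad \mbox{for all } f \in W_{\vec{n}}.
\end{align}
The multi-index is called normal if there is exactly one such polynomial.
As in \cite{DK1}, the system is taken to be perfect, which means that all
multi-indices are normal. Then
\begin{align} \label{unique}
\deg p < |\vec{n}| \ \mbox{ and } \
\int p(x) f(x) \, dx = 0 \ \mbox{ for all } f \in W_{\vec{n}}
\quad \Longrightarrow \quad p = 0,
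\end{align}
because $P_{\vec{n}} + p$ is also a monic solution of (\ref{typeII}) of
degree $|\vec{n}|$.

For $\vec{n} \neq \vec{0}$, the type I function $Q_{\vec{n}}$ is the
element of $W_{\vec{n}}$ with
\begin{align} \label{typeI}
\int x^j Q_{\vec{n}}(x) \, dx = \delta_{j, |\vec{n}|-1},
    \qquad j = 0, \ldots, |\vec{n}|-1.
\end{align}
It exists and is unique, since the matrix of this linear system is the
transpose of the square matrix that (\ref{unique}) shows to be
non-singular. We write $\vec{e}_k$ for the $k$th unit vector and put
\[
h_{\vec{n}}^{(k)} = \int P_{\vec{n}}(x) x^{n_k} w_k(x) \, dx.
\]
This number is not zero, for otherwise $p = P_{\vec{n}}$ would contradict
(\ref{unique}) for the multi-index $\vec{n} + \vec{e}_k$.

By a path we mean a sequence of multi-indices
$\vec{n}_0 = \vec{0}, \vec{n}_1, \ldots, \vec{n}_n$ in which every
difference $\vec{n}_{j+1} - \vec{n}_j$ is one of the unit vectors, so that
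$|\vec{n}_j| = j$. To a path we attach
\begin{align} \label{kernel}
P_j = P_{\vec{n}_j}, \qquad Q_j = Q_{\vec{n}_{j+1}}, \qquad
K_n(x,y) = \sum_{j=0}^{n-1} P_j(x) Q_j(y).
\end{align}
The result to be proved is Theorem 1.1 of \cite{DK1}.

\begin{theorem}[Daems and Kuijlaars] \label{main}
Let $n \geq 1$ and let $\vec{n}_0, \ldots, \vec{n}_n$ be a path with
endpoint $\vec{n} = \vec{n}_n$. Then for all real $x$ and $y$,
\begin{align} \label{CD}
(x-y) K_n(x,y) = P_{\vec{n}}(x) Q_{\vec{n}}(y)
    - \sum_{k=1}^m
    \frac{h_{\vec{n}}^{(k)}}{h_{\vec{n}-\vec{e}_k}^{(k)}}
    P_{\vec{n}-\vec{e}_k}(x) Q_{\vec{n}+\vec{e}_k}(y).
\end{align}
\end{theorem}

Here and below, terms with $n_k = 0$ are left out of the sum, since
$\vec{n} - \vec{e}_k$ is then not a multi-index. For $m=1$ the identity
(\ref{CD}) is the classical Christoffel-Darboux formula.

\begin{remark}
We know of four earlier proofs for general $m$.

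The original one \cite{DK1} expands $xP_j(x)$ and $yQ_j(y)$ along a path
that is prolonged by $m$ steps. This produces a double sum, which is
brought into the form (\ref{CD}) by a description of the span of the
$P_{\vec{n}-\vec{e}_k}$, contiguous relations for the type I functions,
and an induction.

Two proofs cover the more general polynomials of mixed type. Daems and
Kuijlaars \cite{DK2} solve a Riemann-Hilbert problem and the problem for
the inverse matrix, and show that a kernel formed from the solutions
represents the same projection as $K_n$. \'Alvarez-Fern\'andez, Fidalgo
Prieto and Ma\~nas \cite[Section 2.7]{AFM} work with the Gauss-Borel
factorization of the moment matrix and its Hankel type symmetry.

The simplest proof known to us is that of Van Assche \cite[Section 4]{VA},
who telescopes the sum along the path. It rests on the nearest neighbor
recurrence relations of both types, the contiguous relations that follow
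from them, and the partial difference equations for the recurrence
coefficients. The same method has since been used on the unit circle
\cite{VK,KV}.

The proof in Section 3 replaces all of these preparations by one lemma,
the expansion in a biorthogonal basis. It then compares two moments.
\end{remark}

\begin{remark}
The ingredients of our proof are known. Lemma \ref{expansion} below is the
usual biorthogonality and reproducing property, see
\cite[Lemma 3.1]{DK1} and \cite[Lemma 4.2]{DK2}; we include its proof.
Identifying a polynomial by its integrals against $x^i w_k(x)$ is also a
step in \cite[Section 3.2]{DK1}. Applying a reproducing kernel to a
multiple of $x-y$ is the classical way to prove the orthogonality of
kernel polynomials \cite[Section 3.1]{Sze}, and for one weight there are
other proofs of the Christoffel-Darboux formula that avoid the recurrence
relation, see \cite{Bre,Sim}.

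What seems to be new is to use this device for each weight $w_k$
separately, on the path prolonged by the single step $\vec{e}_k$. The
function $Q_{\vec{n}+\vec{e}_k}$ then appears at once, with the correct
coefficient, and there is no double sum to simplify.
\end{remark}

\begin{remark}
The proof uses normality only for the multi-indices that occur in
(\ref{kernel}) and (\ref{CD}). It does not use the sign of the weights,
and it is unchanged if $dx$ is replaced by another measure on $\mathbb R$.
\end{remark}

In Section 2 we note that the nearest neighbor recurrence relation for
$P_{\vec{n}}$ is a consequence of (\ref{CD}). Section 3 contains the proof
of Theorem \ref{main} and does not depend on Section 2.

\section{Link with the recurrence relations}

Since our proof does not use a recurrence relation, the order of deduction
in \cite{VA} can be reversed. For one weight this was done by Brezinski
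\cite{Bre}.

Fix $l \in \{1, \ldots, m\}$ and choose the constant $b$ so that
$p(x) = (x-b) P_{\vec{n}}(x) - P_{\vec{n}+\vec{e}_l}(x)$ has degree less
than $n$. Then $p$ is a combination of $P_0, \ldots, P_{n-1}$, so the
biorthogonality (\ref{biorth}) gives $p(x) = \int K_n(x,y) p(y) \, dy$.
As a function of $y$, the kernel belongs to $W_{\vec{n}}$ and is therefore
orthogonal to $P_{\vec{n}}$ and to $P_{\vec{n}+\vec{e}_l}$. Hence
\[
p(x) = \int (y-x) K_n(x,y) P_{\vec{n}}(y) \, dy.
\]
We insert (\ref{CD}) and use $\int P_{\vec{n}} Q_{\vec{n}} \, dy = 0$ and
$\int P_{\vec{n}} Q_{\vec{n}+\vec{e}_k} \, dy = 1$. The result is
\[
x P_{\vec{n}}(x) = P_{\vec{n}+\vec{e}_l}(x) + b P_{\vec{n}}(x)
    + \sum_{k=1}^m
    \frac{h_{\vec{n}}^{(k)}}{h_{\vec{n}-\vec{e}_k}^{(k)}}
    P_{\vec{n}-\vec{e}_k}(x),
\]
which is the nearest neighbor recurrence relation of
\cite[Chapter 23]{Ism} and \cite{VA}.

\section{Proof of Theorem \ref{main}}

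\subsection{Biorthogonal expansion}

\begin{lemma} \label{expansion}
Let $\vec{n}_0, \ldots, \vec{n}_N$ be any path. Then for every
$f \in W_{\vec{n}_N}$ and every $y \in \mathbb R$,
\begin{align} \label{expand}
f(y) = \sum_{j=0}^{N-1} Q_j(y) \int P_j(x) f(x) \, dx.
\end{align}
\end{lemma}

\begin{proof}
We have
\begin{align} \label{biorth}
\int P_i(x) Q_j(x) \, dx = \delta_{i,j}, \qquad 0 \leq i,j \leq N-1.
\end{align}
For $i \leq j$ this follows from (\ref{typeI}), as $P_i$ is monic of
degree $i$. For $i > j$ it follows from (\ref{typeII}), as
$Q_j \in W_{\vec{n}_{j+1}} \subset W_{\vec{n}_i}$. So
$Q_0, \ldots, Q_{N-1}$ are linearly independent. They lie in
$W_{\vec{n}_N}$, which is spanned by $N$ functions, and hence they form a
basis. By (\ref{biorth}), the coefficient of $Q_j$ in $f$ is
$\int P_j f \, dx$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{main}}

\begin{varproof} \textbf{of Theorem \ref{main}.}
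Fix $y$, and let $L(x)$ and $R(x)$ be the left-hand and right-hand sides
of (\ref{CD}). Both are polynomials of degree at most $n$ in which $x^n$
has the coefficient $Q_{n-1}(y) = Q_{\vec{n}}(y)$. Thus $\deg (L-R) < n$,
and by (\ref{unique}) it is enough to show that $L$ and $R$ have the same
integral against $x^i w_k(x)$ whenever $0 \leq i \leq n_k-1$. Fix such $k$
and $i$.

The function $f(x) = (x-y) x^i w_k(x)$ belongs to $W_{\vec{n}+\vec{e}_k}$
and vanishes at $x=y$. Lemma \ref{expansion} for the path
$\vec{n}_0, \ldots, \vec{n}_n, \vec{n}+\vec{e}_k$ therefore gives
\[
0 = \int K_n(x,y) f(x) \, dx
    + Q_{\vec{n}+\vec{e}_k}(y) \int P_{\vec{n}}(x) f(x) \, dx.
\]
The first integral is $\int L(x) x^i w_k(x) \, dx$. By (\ref{typeII}), the
second is $h_{\vec{n}}^{(k)}$ if $i = n_k-1$ and zero otherwise. So
\[
\int L(x) x^i w_k(x) \, dx
    = - \delta_{i,n_k-1} \, h_{\vec{n}}^{(k)} \, Q_{\vec{n}+\vec{e}_k}(y).
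\]

On the other side, (\ref{typeII}) shows that $x^i w_k(x)$ is orthogonal to
$P_{\vec{n}}$ and to each $P_{\vec{n}-\vec{e}_l}$ with $l \neq k$, and that
its integral against $P_{\vec{n}-\vec{e}_k}$ is
$\delta_{i,n_k-1} \, h_{\vec{n}-\vec{e}_k}^{(k)}$. So
\[
\int R(x) x^i w_k(x) \, dx
    = - \delta_{i,n_k-1} \, h_{\vec{n}}^{(k)} \, Q_{\vec{n}+\vec{e}_k}(y)
\]
as well, and $L = R$.
\end{varproof}

\end{document}
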